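# Directed Disjoint Paths with congestion on planar digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The problem $(k,c)$-DDP asks whether $k$ given pairs of vertices of a digraph can be joined by directed paths so that no vertex lies on more than $c$ of them. On planar digraphs, Schrijver [SIAM J. Comput. 1994] solved the case $c=1$ in polynomial time for every fixed $k$. On general digraphs, Bentert et al. [SODA 2026] proved NP-completeness whenever $k\ge 3c-1$, and proposed restricted classes, such as planar digraphs, as the place to look for algorithms with congestion. We show that Schrijver's theorem does not extend to any larger congestion unless P = NP: for every $c\ge2$ and $k\ge 3c-1$, $(k,c)$-DDP is NP-complete on planar digraphs. In particular, the half-integral linkage problem is NP-complete on planar digraphs for five pairs. Our reduction carries to the plane a method that Gomes, Lopes, and Sau [ICALP 2025] developed for tournaments.

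## 1 Introduction

In Directed Disjoint Paths we receive a digraph and $k$ *requests* $(s_1,t_1),\dots,(s_k,t_k)$, and must join each $s_i$ to $t_i$ by pairwise vertex-disjoint paths. Fortune, Hopcroft, and Wyllie [9] proved that this is NP-complete for $k=2$. Two ways around their theorem have received much attention.

The first is to restrict the digraph. Schrijver [13] showed that on planar digraphs the problem is polynomial for every fixed $k$. Cygan, Marx, Pilipczuk, and Pilipczuk [6] showed that it is even fixed-parameter tractable there. Gomes, Lopes, and Sau [11] discuss the situation on tournaments.

The second is to allow *congestion* $c$, so that each vertex may lie on up to $c$ paths. We call this problem $(k,c)$-DDP, and solutions with $c=2$ *half-integral*. For fixed $k$ it is polynomial on acyclic digraphs [1], and for $c=2$ on sufficiently connected digraphs [4, 7]. Giannopoulou, Kawarabayashi, Kreutzer, and Kwon [10] gave a polynomial algorithm, for fixed $k$, that either finds a half-integral solution or concludes that no disjoint one exists. They conjectured that the half-integral problem itself is polynomial for fixed $k$. Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer, and Schröder [2] refuted this by proving that $(k,c)$-DDP is NP-complete for $k\ge3c-1$. They also showed that $(3,2)$-DDP is polynomial.

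It is natural to combine the two approaches. Among their open problems, Bentert et al. point to the tractability of the planar case for $c=1$, and write that they expect results of this kind with congestion. Their own reduction follows the layout of [9], in which connections cross freely, so it does not apply to planar digraphs. Planar hardness results for routings in which paths may share vertices were obtained by Naves [12] and Chitnis [5]. Both concern arc-disjoint paths and use an unbounded number of them.

**Our contributions.** We settle the planar question in the negative, for every congestion greater than one.

**Theorem 1.** *For all fixed $c\ge2$ and $k\ge3c-1$, $(k,c)$-DDP is NP-complete on planar digraphs.*

On planar digraphs, then, relaxing disjointness turns a fixed-parameter tractable problem into one that is NP-complete for a constant number of requests. The bound on $k$ is the one proved in [2] without planarity. Together with the algorithm of [2], it determines the complexity of the planar half-integral problem for every $k$ except four (Table 1). The result also holds when congestion is measured on arcs.

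**Corollary 2.** *For all fixed $c\ge2$ and $k\ge3c-1$, it is NP-complete to decide whether $k$ requests in a planar digraph can be joined by paths that use each arc at most $c$ times.*

| | General digraphs | Planar digraphs |
|---|---|---|
| $c=1$, $k\ge2$ | NP-complete [9] | Polynomial [13] |
| $c=2$, $k=3$ | Polynomial [2] | Polynomial [2] |
| $c=2$, $k\ge5$ | NP-complete [2] | **NP-complete (Theorem 1)** |
| $c\ge3$, $k\ge3c-1$ | NP-complete [2] | **NP-complete (Theorem 1)** |

*Table 1. Complexity of $(k,c)$-DDP for fixed $k$ and $c$.*

**Organization.** Section 2 explains the reduction and where its ingredients come from. Section 3 contains definitions and two preparatory lemmas. Section 4 proves Theorem 1 and Corollary 2, and Section 5 lists the cases we do not cover.

## 2 Overview of our techniques

Our starting point is the hardness method of Gomes, Lopes, and Sau [11]. A reduction to tournaments must tolerate many unwanted arcs. Their solution uses *butterflies*, gadgets in which two requests compete for one central vertex and otherwise use private wings. They arrange the butterflies in a queue so that the unwanted arcs point backwards. To handle congestion, they send $c-1$ further paths along the queue, which leave only one unit of capacity.

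In the plane, the unwanted features are crossings. For $c\ge2$, two bundles of $c$ paths can cross by spreading over a grid, but a path can also turn there. We therefore build a queue in which routes cross routes of the opposite direction. A path that turns is sent backwards, to vertices that are already full. This is proved by induction from one end of the queue, as for the switches of [9]. The same mutual forcing of two opposite bundles appears in the example of Fomin and Pilipczuk [8], as extended to congestion in [11].

We also need all paths of a bundle to make the same choice. Here we use a device of Bentert et al. [2]. If $2c-1$ paths run on two tracks, exactly one track is full. A bundle can cross the other track by using its spare unit at $c$ different vertices.

Two further ideas are needed.

* **Passing information without crossing the queue.** We wind the queue into a helix. A gadget exposes on its lower side a short passage that the next turn may borrow. The passage is either unused, or blocked at its entrance by one bundle and at its exit by another. In neither case can a path use it to jump between turns.
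* **Round trips.** Our gadget needs four bundles side by side, two in each direction, in addition to the $c-1$ extra paths. We obtain them from only $2c$ paths, each of which travels to the far end of the helix and back. The two outgoing bundles meet only at centers of butterflies, and one of them always has such a center to itself. Hence no path can reach its own return route early.

## 3 Definitions and preliminaries

Paths are directed, do not repeat vertices, and are written $\langle v_1,\dots,v_n\rangle$. The ends of a path count towards congestion. Requests may repeat; adding pendant vertices makes all terminals distinct without affecting planarity. From now on $c\ge2$ is fixed.

### 3.1 Networks with wide vertices

A *network* is a plane digraph whose vertices are either *ordinary* or *wide*. A wide vertex has two in-arcs and two out-arcs, and each in-arc is opposite to an out-arc in the embedding. Terminals are ordinary.

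A *routing* consists of one path per request, such that every arc and every ordinary vertex lies on at most $c$ paths. It is *straight* if paths pass through wide vertices only between opposite arcs.

**Lemma 3.** *From a network $N$ with requests one can construct in polynomial time a planar instance $D$ of $(k,c)$-DDP such that:*

1. *if $N$ has a straight routing, then $D$ has a solution;*
2. *if $D$ has a solution, then $N$ has a routing.*

*Proof.* Subdivide every arc once, and replace each wide vertex by a $c\times c$ grid. Its rows are paths from the subdivision vertex of one in-arc to that of the opposite out-arc. Its columns join the other two subdivision vertices in the same way.

Given a straight routing, assign each path through a wide vertex its own row or column. Grid vertices are then used at most $2\le c$ times.

Conversely, contract the grids in a solution of $D$. This gives walks in $N$ that respect the capacities of arcs and ordinary vertices. Shorten the walks to paths. ∎

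### 3.2 Layered formulas

A *layered formula* is a sequence of rows, each a left-to-right sequence of operators. The outputs of each row, in order, are the inputs of the next row; we call them *wires*. The first row has no inputs and the last has no outputs. The formula is *satisfiable* if the wires can be given truth values that obey every operator. There are three kinds:

* **NEG** has no input and two outputs, which must have different values.
* **AND** has $d\ge1$ inputs and one output, which may be true only if all inputs are true.
* **OR** has $d\in\{1,2,3\}$ inputs and no output. Some input must be true.

We use the following result.

**Proposition 4** (de Berg and Khosravi [3]). *Satisfiability is NP-complete for CNF formulas whose clauses have at most three literals, all positive or all negative, given with the following crossing-free drawing. Variables are disjoint segments of a horizontal line. Positive clauses are horizontal segments above it, and negative clauses are horizontal segments below it. Each clause is joined to its variables by vertical legs.*

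**Lemma 5.** *Satisfiability of layered formulas is NP-hard.*

*Proof.* Take a formula as in Proposition 4, with variables $x_1,\dots,x_n$ from left to right. By repeatedly removing variables that occur with only one sign, together with their clauses, we may assume that each variable occurs with both signs.

We build the rows one by one. A wire not mentioned in a row is continued by an AND with one input. Along such a continuation, a value can change only from true to false.

Let $x_i$ have $\pi$ positive and $\nu$ negative occurrences. Using $\pi+\nu$ rows, each inserting one NEG, create the consecutive wires
$$\alpha_1,\dots,\alpha_\pi,\ \bar\alpha_\pi,\dots,\bar\alpha_1,\ \bar\beta_1,\dots,\bar\beta_\nu,\ \beta_\nu,\dots,\beta_1,$$
where a wire and its barred version come from the same NEG. In the next row, apply one AND to all the $\bar\alpha_j$ and another to all the $\bar\beta_j$. In the row after that, apply an OR to these two results. The remaining wires $\alpha_j$ and $\beta_j$ represent the positive and negative occurrences of $x_i$. Treat $x_{i+1}$ in the same way, inserting its wires between $\alpha_\pi$ and $\beta_\nu$.

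At the end, the wires correspond to the positive legs from left to right, followed by the negative legs from right to left. Since the drawing has no crossings, the clauses form a non-crossing partition of this list. A block of minimum span consists of consecutive wires. Consume it with an OR, and repeat until no wire remains.

A satisfying assignment of the variables extends to all wires: give each occurrence the value of its literal and evaluate the operators.

Conversely, suppose that the layered formula is satisfied. If some $\alpha_j$ of $x_i$ is true when created, then the first AND is false, so the second is true. Hence all $\beta_j$ of $x_i$ are false. Set $x_i$ to true exactly when some $\alpha_j$ of it is true when created. Every clause has a true wire, and therefore a true literal. ∎

## 4 Hardness results

### 4.1 Construction

Given a layered formula, we build a network with three groups of requests:

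* $c$ copies of $(s_A,t_A)$;
* $c$ copies of $(s_B,t_B)$;
* $c-1$ copies of $(s_C,t_C)$.

We write $\mathcal A,\mathcal B,\mathcal C$ for the corresponding sets of paths, and $\mathcal T=\mathcal A\cup\mathcal C$.

The network is a queue of rectangular *pieces*, glued along vertical *seams*. The following arcs cross each seam, listed from bottom to top.

| Arc | Direction | Height | Intended paths |
|---|---|---|---|
| one *return arc* $R$, or two, $R_1$ and $R_2$ | left | 3, or 2 and 4 | $\mathcal B$ |
| $A$ | right | 6 | $\mathcal A$ |
| $B$ | right | 10 | $\mathcal B$ |
| *track arcs* $T_1$ and $T_2$ | left | 12 and 16 | $\mathcal T$ |

Within a piece, unprimed names refer to its left seam and primed names to its right seam. We describe pieces as unions of paths, which may begin or end with a seam arc. The coordinates give a plane drawing with straight segments. Vertices are ordinary unless declared wide.

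A *gate* $G$ is a subpath of a track with $c$ ordinary vertices. In a leftward path, $G$ stands for this subpath. In a rightward path, $\langle\dots,y,G,y',\dots\rangle$ means that there are arcs from $y$ to every vertex of $G$, and from every vertex of $G$ to $y'$.

**Switch.** This is the upper part of the next two pieces. Its vertices are
$$b_0(2,14),\quad h(5,8),\quad o(5,18),\quad b_1(9,10),$$
and the wide vertices $m(1,12)$, $n_1(8,12)$, $n_2(7,16)$. It has a gate $G_1$ on track 1 and a gate $G_2$ on track 2, both with abscissas in $[3,4]$. Its paths are
$$\langle B,m,b_0\rangle,\quad \langle b_0,G_1,h,b_1\rangle,\quad \langle b_0,G_2,o,n_2,n_1,b_1\rangle,\quad \langle b_1,B'\rangle,$$
$$\langle T_1',n_1,G_1,m,T_1\rangle,\quad \langle T_2',n_2,G_2,T_2\rangle .$$
To give a switch $d$ *inputs*, replace the arc $(o,n_2)$ by a path of $d+1$ arcs. Its first $d$ arcs are the inputs. The vertex $h$ will be the center of a butterfly.

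**Left piece.** Take a switch without inputs. Add the vertices
$$a_0(0,6),\quad r_0(4,3),\quad g(6,2),\quad a_1(10,6),$$
the wide vertices $w(2,3)$, $z(8,4)$, and the paths
$$\langle A,a_0\rangle,\quad \langle a_0,h,a_1\rangle,\quad \langle a_0,w,g,z,a_1\rangle,\quad \langle a_1,A'\rangle,$$
$$\langle R_2',z,r_0\rangle,\quad \langle R_1',g,r_0\rangle,\quad \langle r_0,w,R\rangle .$$

**Right piece.** Take a switch, possibly with inputs. Add the vertices
$$a_2(0,6),\quad e(2,4),\quad p(5,0),\quad f(7,3),\quad q(8,2),\quad a_3(10,3),\quad r_1(12,3),$$
the wide vertices $v(4,2)$, $u(6,2)$, $y(8,4)$, $x(11,4)$, and the paths
$$\langle A,a_2\rangle,\quad \langle a_2,h,y,a_3\rangle,\quad \langle a_2,e,v,p,u,f,a_3\rangle,\quad \langle a_3,x,A'\rangle,$$
$$\langle R',r_1\rangle,\quad \langle r_1,x,y,e,R_2\rangle,\quad \langle r_1,q,u,v,R_1\rangle,\quad \langle f,q\rangle .$$
The pair $(p,q)$ is the *output* of the piece. Both of its vertices are accessible from below.

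In the three remaining pieces, the return arcs and $A$ run straight through and meet nothing else.

**Mixer.** The arc $B$ and the two tracks also run straight through. The tracks are joined by two vertical arcs, called *rungs*, one in each direction.

**Inverter.** Its vertices are $b_0(0,10)$, $o(3,14)$, $b_1(8,14)$, and the wide vertex $m(9,12)$. Track 1 has two gates $H_1$ and $H_2$, with abscissas in $[1,2]$ and $[6,7]$. The paths are
$$\langle B,b_0\rangle,\quad \langle b_0,H_1,o,b_1\rangle,\quad \langle b_0,H_2,b_1\rangle,\quad \langle b_1,m,B'\rangle,$$
$$\langle T_1',m,H_2,H_1,T_1\rangle,\quad \langle T_2',T_2\rangle .$$
Add two rungs between the tracks, one in each direction, at abscissas 4 and 5. Each crosses the segment from $o$ to $b_1$ at a new wide vertex.

**Clause piece with $d$ inputs.** Track 1 runs straight through. Track 2 splits into $d$ parallel *branches*, which then merge again. A path $Q$ runs from $B$ to $B'$, moving strictly rightwards:

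* It crosses both tracks upwards, to the left of the branches.
* It visits vertices $j_0,\dots,j_d$ above the branches. Between $j_{i-1}$ and $j_i$ it makes its $i$-th *dip*, crossing all branches downwards and then upwards.
* It crosses both tracks downwards, to the right of the branches.

All these crossings are wide vertices, except that the downward crossing of the $i$-th dip with the $i$-th branch is an ordinary vertex. The $i$-th input is an additional arc $(j_{i-1},j_i)$, drawn on top.

**Assembly.** A *cell* is a left piece, followed by an inverter and a right piece. Each operator becomes a *tile*:

* an AND with $d$ inputs becomes a cell whose right piece has $d$ inputs;
* a NEG becomes two consecutive cells without inputs;
* an OR becomes a clause piece.

Place a mixer before every tile and after the very last one.

Draw the rows one below the other on the front of a cylinder. Join the right seam of each row to the left seam of the next by five parallel arcs around the back. For each wire, let $(p,q)$ be the output that produces it and $(i,i')$ the input arc that receives it. Replace that arc by the two arcs $(i,p)$ and $(q,i')$. Outputs and inputs occur in the same order, and $p$ lies to the left of $q$, so no crossing arises.

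At the first seam, the arcs $R,A,B,T_1,T_2$ are attached to new vertices $t_B,s_A,s_B,t_A,t_C$, respectively. At the last seam, $A'$ and $B'$ end at a new wide vertex from which $T_1'$ and $R'$ start, with $A'$ opposite to $T_1'$. The arc $T_2'$ starts at a new vertex $s_C$.

The result is a network $N$ of polynomial size. It is drawn on a cylinder, and hence is planar.

### 4.2 From assignments to paths

A seam has *state* $i\in\{1,2\}$ in a routing if $T_i$ carries $c$ paths and the other track arc carries $c-1$.

**Lemma 6.** *If the layered formula is satisfiable, then $N$ has a straight routing.*

*Proof.* The paths of $\mathcal A$ and $\mathcal B$ travel to the last seam, pass straight through the final wide vertex, and return. On the way back, $c-1$ paths of $\mathcal A$ stay on track 1, and the paths of $\mathcal C$ stay on track 2. The remaining path of $\mathcal A$ determines the state, and changes tracks on rungs as needed. The first and last seams have state 1.

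Route each cell according to the value of its output. In the table, semicolons separate the pieces of the cell.

| | True | False |
|---|---|---|
| States of the four seams | $2,2,1,1$ | $1,1,2,2$ |
| $\mathcal A$, rightwards | $w,g,z$; $\ h,y$ | $h$; $\ e,v,p,u,f$ |
| $\mathcal B$, rightwards | $G_1,h$; $\ H_1$; $\ G_2,o$ | $G_2,o$; $\ H_2$; $\ G_1,h$ |
| $\mathcal B$, leftwards | $x,y,e$; $\ z$ | $q,u,v$; $\ g$ |

Each gate crossed by $\mathcal B$ carries only $c-1$ track paths, so the paths of $\mathcal B$ can cross it at $c$ different vertices. Each of $g$, $e$, and the two vertices $h$ is used by a single bundle. The two cells of a NEG have different values, so their states agree on their common seam. Between tiles, the mixers adjust the state.

In a clause piece, choose a true input $i$. The paths of $\mathcal B$ follow $Q$, except that they take input $i$ instead of the $i$-th dip. The paths on track 2 take branch $i$.

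Only true inputs are traversed. To traverse one, the paths of $\mathcal B$ follow $\langle p,u,f,q\rangle$ in the cell that produces it. That cell is routed as true, so these vertices are otherwise unused. All capacities are respected, and every wide vertex is crossed straight. ∎

### 4.3 From paths to assignments

Fix any routing of $N$. An arc or ordinary vertex is *full* if $c$ paths use it, and *full of $\mathcal X$* if they all belong to $\mathcal X$. We repeatedly use the fact that a path cannot revisit a vertex.

An output is *sound* if every path that uses one of its arcs $(i,p)$ and $(q,i')$ contains $\langle i,p,u,f,q,i'\rangle$. Once an output is known to be sound, we replace these subpaths by the original input arc $(i,i')$, which belongs to the later piece.

A seam is *regular* if:

* all outputs before it in the queue are sound;
* $A$ is full of $\mathcal A$, and $B$ is full of $\mathcal B$;
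* every path of $\mathcal B$ uses a return arc of the seam;
* every path of $\mathcal T$ uses a track arc of the seam.

The first seam is regular, because each terminal attached to it has only one incident arc.

**Observation 7.** *Every path crosses a regular seam leftwards exactly once. Hence $\mathcal B$ avoids its track arcs, $\mathcal T$ avoids its return arcs, and the seam has state 1 or 2.*

*Proof.* After the replacements, only the seam arcs join the two sides of the seam. The rightward ones, $A$ and $B$, are full. A path of $\mathcal A\cup\mathcal B$ starts and ends before the seam and crosses it rightwards once. A path of $\mathcal C$ starts after it, ends before it, and never crosses it rightwards. So each path crosses leftwards once. In particular, the two track arcs carry $2c-1$ paths in total. ∎

We now propagate regularity along the queue.

**Lemma 8.** *If the left seam of a mixer, inverter, or clause piece is regular, then so is its right seam. Moreover:*

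1. *the two seams of an inverter do not both have state 1;*
2. *some input of a clause piece is used.*

*Proof.* The return arcs and $A$ run straight through. The paths of $\mathcal B$ enter the rest of the piece by $B$ and avoid $T_1$ and $T_2$, so they leave by $B'$. The paths of $\mathcal T$ leave it by $T_1$ or $T_2$ and cannot enter by $B$, so they enter by $T_1'$ or $T_2'$. Thus the right seam is regular.

(1) The vertex $b_0$ is full of $\mathcal B$. So is $b_1$, because the paths of $\mathcal B$ use $B'$ and avoid $T_1'$.

If the left state is 1, the $c$ paths on $T_1$ do not come from $b_0$, so they traverse all of $H_1$. If the right state is 1, the $c$ paths on $T_1'$ can use neither $B'$ nor $b_1$, so they traverse all of $H_2$. If both hold, every out-neighbor of $b_0$ is full of $\mathcal T$, a contradiction.

(2) Suppose that no input is used. Each arc of $Q$ crosses a vertical line that no other rightward arc crosses, apart from inputs and the straight path through $A$. Hence every path of $\mathcal B$ contains all of $Q$, and the paths of $\mathcal T$ use no arc of $Q$.

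At least $c-1\ge1$ paths use $T_2$. Such a path must have followed an entire branch. But each branch contains an ordinary vertex of $Q$, which is full of $\mathcal B$. ∎

**Lemma 9.** *Suppose that the left seam of a left or right piece is regular, with state $i$. Then every path of $\mathcal T$ uses $T_1'$ or $T_2'$, and $c$ of them use $T_i'$. Moreover:*

1. *if $i=1$, then $b_1$ is full of $\mathcal B$ and all inputs are used;*
2. *if $i=2$, then $h$ is full of $\mathcal B$.*

*Proof.* The paths of $\mathcal B$ avoid $T_1$, so they go from $m$ to $b_0$, and fill $b_0$.

Consider the set consisting of $m$, $n_1$, $n_2$, the two gates, and the path from $o$ to $n_2$. It can be entered only by $B$, from $b_0$, or by $T_1'$ or $T_2'$. Every path of $\mathcal T$ visits this set, and therefore uses $T_1'$ or $T_2'$.

(1) The $c$ paths on $T_1$ use neither $B$ nor $b_0$. Tracing them back, they come from $n_1$ through all of $G_1$, and fill $G_1$. So the paths of $\mathcal B$ enter $G_2$, and continue through $o$ and the inputs to $n_2$.

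From $n_2$ they cannot return to $G_2$, whose only exits are $o$ and $T_2$. They therefore go to $n_1$, and then to $b_1$, since $G_1$ is full. The arc $(n_2,n_1)$ is now full of $\mathcal B$, so the $c$ paths on $T_1$ enter $n_1$ by $T_1'$.

(2) The $c$ paths on $T_2$ come from $n_2$ through all of $G_2$, and fill $G_2$. They enter $n_2$ by $T_2'$, because its other in-arc can be reached only through $G_2$. The paths of $\mathcal B$ must enter $G_1$. They have already visited $m$, so they leave $G_1$ to $h$. ∎

**Lemma 10.** *If the left seam of a left piece is regular, then its right seam is regular and has the same state. If this state is 2, then $R_2'$ is full of $\mathcal B$.*

*Proof.* The vertex $a_0$ is full of $\mathcal A$. A path of $\mathcal A$ that goes from $a_0$ to $w$ avoids $R$. It also avoids $r_0$, which leads only back to $w$. So it continues along $\langle w,g,z,a_1\rangle$.

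In state 1, $b_1$ is full of $\mathcal B$ by Lemma 9. A path of $\mathcal A$ that visits $h$ therefore also continues to $a_1$.

In state 2, $h$ is full of $\mathcal B$. All paths of $\mathcal A$ then go through $w$, and fill $g$ and $a_1$. So the paths of $\mathcal B$ go from $h$ to $b_1$.

In both states, $A'$ is full of $\mathcal A$ and $B'$ is full of $\mathcal B$.

Now trace a path of $\mathcal B$ back from $R$. It enters $w$ from $r_0$, since $a_0$ is full of $\mathcal A$. Before that, it visits $g$ or $z$. It cannot enter $g$ from $w$, which it visits later. So it arrives by $R_1'$ or $R_2'$. In state 2 it avoids $g$, and thus arrives by $R_2'$. Lemma 9 supplies the conditions on the tracks. ∎

**Lemma 11.** *Suppose that the left seam of a right piece is regular, and that either its state is 2 or $R_2$ is full of $\mathcal B$. Then these two alternatives do not both hold, the output is sound, and the right seam is regular with the same state. In state 2, the output is unused.*

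*Proof.* The vertex $a_2$ is full of $\mathcal A$, and the paths of $\mathcal A$ avoid $R_1$ and $R_2$. Lemma 9 supplies the conditions on the tracks.

*Case 1: the state is 2.* Then $h$ is full of $\mathcal B$. The paths of $\mathcal A$ must follow $\langle a_2,e,v,p,u,f\rangle$, and they fill $e$, $p$, and $f$. In particular, no path of $\mathcal B$ uses $R_2$, so the two alternatives exclude each other.

All paths of $\mathcal B$ thus use $R_1$. Tracing them back and avoiding $e$, $p$, and $f$, we find that they contain $\langle R',r_1,q,u,v,R_1\rangle$. Hence $q$ is full of $\mathcal B$.

The paths of $\mathcal A$ therefore continue from $f$ to $a_3$ and $x$. They leave by $A'$, since they have already visited both out-neighbors of $y$. These out-neighbors, $e$ and $a_3$, are full of $\mathcal A$. So the paths of $\mathcal B$ go from $h$ to $b_1$ and leave by $B'$.

All $c$ visits to $p$ come from $v$, and all $c$ visits to $q$ continue to $u$. The output is unused, and hence sound.

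*Case 2: the state is 1 and $R_2$ is full of $\mathcal B$.* Then $e$ is full of $\mathcal B$. By Lemma 9, so are $b_1$ and $B'$. The paths of $\mathcal A$ must follow $\langle a_2,h,y,a_3,x,A'\rangle$, and they fill $h$ and $a_3$.

Tracing the paths of $\mathcal B$ back from $R_2$ and avoiding $a_2$, $h$, and $a_3$, we find that they contain $\langle R',r_1,x,y,e,R_2\rangle$. This accounts for all visits to $e$, $a_3$, and $r_1$. Consequently the arcs $(e,v)$, $(f,a_3)$, and $(r_1,q)$ are unused. By Observation 7, so is $R_1$.

The only remaining arcs that enter or leave $\{p,u,v,f,q\}$ are the two output arcs. The only path from $p$ to $q$ within this set is $\langle p,u,f,q\rangle$. Hence the output is sound. ∎

**Lemma 12.** *If $N$ has a routing, then the layered formula is satisfiable.*

*Proof.* Consider a cell whose left seam is regular. Call it *open* if that seam has state 2, and *closed* otherwise.

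If the cell is closed, Lemmas 10 and 8 show that its right piece begins with a regular seam of state 2. By Lemma 11, the cell ends with a regular seam of state 2, and its output is unused.

If the cell is open, the same lemmas show that its right piece begins with a regular seam at which $R_2$ is full of $\mathcal B$. By Lemma 11, this seam has state 1, and the cell ends with a regular seam of state 1. By Lemma 9, all inputs of the cell are used.

Together with Lemma 8, this proves by induction that every seam is regular. Make a wire true exactly when the cell that produces it is open. A used input is then true, and each operator is satisfied:

* The two seams bounding a cell have different states, so exactly one cell of each NEG is open.
* An open AND cell uses all its inputs.
* Every clause piece uses one of its inputs. ∎

**Theorem 1 (restated).** *For all fixed $c\ge2$ and $k\ge3c-1$, $(k,c)$-DDP is NP-complete on planar digraphs.*

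*Proof.* Membership in NP is clear. Given a layered formula, construct $N$ and apply Lemma 3 to obtain a planar instance $D$ with $3c-1$ requests.

If the formula is satisfiable, then $N$ has a straight routing by Lemma 6, so $D$ has a solution. If $D$ has a solution, then $N$ has a routing, so the formula is satisfiable by Lemma 12. NP-hardness follows from Lemma 5. For larger $k$, add isolated arcs with one request each. ∎

### 4.4 Congestion on arcs

*Proof of Corollary 2.* At every vertex of $D$, the in-arcs are consecutive in the embedding. This is immediate at vertices of in-degree or out-degree at most one. It also holds where two routes cross, which covers $g$, $e$, the ordinary vertices of dips, and the vertices of gates and grids. For $h$, $q$, the $j_i$, and the subdivision vertices, it can be read from the drawing.

We may therefore split each vertex $v$ into an arc $(v^-,v^+)$ while preserving planarity, with $v^-$ receiving the in-arcs and $v^+$ the out-arcs. Replace each request $(s,t)$ by $(s^-,t^+)$. Solutions with arc congestion $c$ in the new digraph correspond exactly to solutions with vertex congestion $c$ in $D$. ∎

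## 5 Future research

Theorem 1 shows that planarity does not make $(k,c)$-DDP tractable for all fixed $k$, for any $c\ge2$. It does not locate the exact threshold, since it says nothing about $c<k<3c-1$. For half-integral linkages, the only case not covered by Theorem 1 and [2] is $k=4$, which [2] also leaves open on general digraphs. Our construction needs all $2c-1$ track paths, because with fewer a bundle could cross both gates of a switch and split.

The helix also places the terminals on two different faces. We do not know whether the problem remains NP-complete for fixed $k$ and $c$ when all terminals lie on a single face.
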